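\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\val}{\mathsf{val}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ds}{\,\mathrm{d}s}

\title{Efficiency of the First-Price Auction with Mixed Bidders:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{DMMZZ} that the price of anarchy of first-price auctions with both utility maximizers and value maximizers is $\min_{t \in [0,1]} \frac{1 + t \ln t}{2 - t + t \ln t} \approx 0.457$. The proof tests every bidder, of either type, against the same deterministic deviation: bid a fixed fraction of one's value in every auction. Adding up the resulting inequalities and integrating once relates the seller's revenue to the bidders' total utility, and the formula can be read off from this relation. No optimization problem has to be solved, and no parameter has to be tuned. We also show that the same computation gives the known guarantee for auctions with machine-learned reserves.
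\end{abstract}

\section{Introduction}

Many advertisers now leave their bidding to automated agents. A typical agent is a \emph{value maximizer}: it buys as much value as it can subject to a return-on-investment (ROI) constraint. Such agents compete with traditional \emph{utility maximizers}, who care about value minus payment, and in display advertising they mostly do so in first-price auctions. The standard measure of the efficiency of such a market is the price of anarchy (PoA), the worst ratio of equilibrium welfare to optimal welfare.

\citet{DMMZZ} determined this ratio. It is $1/2$ when all bidders are value maximizers, and it falls to about $0.457$ when both types are present. Their proof of the second result analyzes the two types separately, and then solves an optimization problem to find the worst way in which the two analyses can interact. The later smoothness proof of \citet{CKKLST} also has these two stages. Since the constant comes from mixing the types, the two stages may look unavoidable. This leads to the question of whether \emph{one argument can handle both types at once and still give the exact constant}.

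\subsection{Our Results}

We give such an argument. It proves the main theorem of \citet{DMMZZ} in full, for any number of bidders and auctions and for arbitrary randomized strategies (Theorem~\ref{thm:main}), and it relies on no earlier result.

The proof rests on one observation. Suppose that a bidder pays $R_i$ and has utility $U_i$ in equilibrium. Then, \emph{whatever her type}, bidding a $1-s$ fraction of her value everywhere would bring her a value of at most
\[
    R_i + U_i / s.
\]
This bound is linear and does not mention the type, so it can be added over all bidders. From then on, the equilibrium enters only through two numbers, the revenue $R$ and the total utility $U$. With the optimal welfare scaled to $1$, one integration over $s$ shows that the welfare is at least
\[
    \frac{1 + t \ln t}{2 - t + t \ln t}, \qquad \text{where } U = t \cdot (1 - R).
\]
So the expression in the theorem appears directly, and we never need to locate its minimum. The same integral also verifies the matching instance. Table~\ref{tab:proofs} compares this route with the earlier ones.

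\begin{table}[h]
    \centering
    \small
    \begin{tabular}{|p{2.7cm}||p{4.3cm}|p{3.6cm}|p{3.6cm}|}
        \hline
        Proof & Use of equilibrium & Aggregation & Source of the constant \\
        \hline\hline
        \citet{DMMZZ} & truthful deviation for one type, concave value-payment frontiers for the other & Jensen's inequality twice, and a lemma combining four quantities & optimization in four variables \\
        \hline
        \citet{CKKLST} & a smoothness inequality with its own parameters for each type & extension theorem with calibration weights & mathematical program, Lambert $W$ function \\
        \hline
        This paper & one inequality for both types & unweighted sum & one integral \\
        \hline
    \end{tabular}
    \caption{The steps in three proofs of the PoA lower bound of about $0.457$.}
    \label{tab:proofs}
\end{table}

In Section~\ref{sec:ml}, which the main theorem does not need, we apply the same argument to auctions whose reserves are set from machine-learned advice.

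\subsection{Related Works}

For utility maximizers, \citet{ST13} proved a PoA bound of $1 - 1/e$ for first-price auctions using a randomized deviation. The same bound can be obtained by using deterministic deviations to bound the distribution of the price and then integrating, as in \citet{CKST16} and in the value covering argument of \citet{HHT14}. Our integration step is this known technique. Deviations to a fixed multiple of one's values are also standard; for instance, \citet{FT23} use them as the benchmark for budgeted learners. What we add is the inequality common to both types, the idea of applying the integration to the whole market after summing, and the parametrization that removes the optimization.

For value maximizers, \citet{ABM19} showed that the PoA of the second-price auction is $1/2$, and \citet{LMP23} obtained the same ratio for deterministic equilibria of the first-price auction. \citet{DMMZZ} treated randomized equilibria and mixed populations. The model, both bounds proved below, and the hard instance in Section~\ref{sec:instance} are theirs.

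The closest later work is that of \citet{CKKLST}, whose type-dependent smoothness framework also covers budgets, intermediate types, XOS valuations and coarse correlated equilibria. Part of its length pays for this generality. Even for two types and additive values, however, that approach derives an inequality for each type, and then chooses weights and smoothness parameters to balance them. These are the steps that our proof removes. Recently, \citet{KST26} derived the same constant for budget-constrained utility maximizers in several auction formats, including first-price auctions with uniform bidding. They combine a budget-feasible form of smoothness with a partition of the bidders and a linear program over per-bidder statistics of the equilibrium. Our proof likewise tracks only a few statistics, but it needs neither a partition nor a program.

\section{Preliminaries}

\paragraph{Auctions.}
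We use the model of \citet{DMMZZ}. There are $n$ bidders and $m$ simultaneous first-price auctions. In auction $j$, bidder $i$ has a value $v_{i,j} \ge 0$ and places a possibly random bid $b_{i,j} \ge 0$. The highest bidder wins and pays the \emph{price} $q_j = \max_i b_{i,j}$. Ties go to the higher value, and then to the smaller index. We write $\val_i$ for the sum of $i$'s values over the auctions she wins, and $p_i$ for her total payment. Let $v_j = \max_i v_{i,j}$, and fix a bidder $\rw(j)$ who attains this maximum, called the \emph{rightful winner} of $j$. We assume that the optimal welfare $\sum_j v_j$ is positive.

\paragraph{Two types of bidders.}
The bidders are partitioned into sets $B_u$ and $B_v$. A utility maximizer $i \in B_u$ maximizes $\bE[\val_i - p_i]$. A value maximizer $i \in B_v$ maximizes $\bE[\val_i]$ subject to the ROI constraint $\bE[\val_i - p_i] \ge 0$. We call $\bE[\val_i - p_i]$ the \emph{utility} of $i$ for both types.

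\paragraph{Equilibria and efficiency.}
In an equilibrium, the bidders randomize independently, and each strategy solves its bidder's problem given the distributions of the other bids. The PoA of an instance is
\[
    \poa(n, m, B_u, B_v, \{v_{i,j}\}) = \inf_{\text{equilibria}} \frac{\sum_i \bE[\val_i]}{\sum_j v_j}.
\]
Throughout, $z^+ = \max\{z, 0\}$ and $0 \ln 0 = 0$.

\section{PoA of the First-price Auction with Both Types of Bidders}
\label{sec:main}

This section contains the whole proof of the main theorem.

\begin{theorem}[\citealp{DMMZZ}]
\label{thm:main}
    With both utility maximizers and value maximizers,
    \[
        \inf_{n, m, B_u, B_v, \{v_{i,j}\}} \poa(n, m, B_u, B_v, \{v_{i,j}\}) = \min_{t \in [0,1]} \frac{1 + t \ln t}{2 - t + t \ln t} \approx 0.457.
    \]
\end{theorem}

\paragraph{Roadmap.}
We first show that in equilibrium, not much value is sold at a large discount (Lemma~\ref{lem:discount}). Integrating over the discount gives the lower bound (Lemma~\ref{lem:lower}), and an instance with two bidders matches it (Lemma~\ref{lem:upper}). Both directions use the integral
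\begin{equation}
\label{eq:c}
    c(t) := \int_0^1 \Big(1 - \frac{t}{s}\Big)^+ \ds = 1 - t + t \ln t, \qquad t \in [0,1].
\end{equation}
In this notation, the fraction in the theorem is $\rho(t) := \dfrac{t + c(t)}{1 + c(t)}$.

\subsection{One Inequality for Both Types}

Fix an instance and an equilibrium, and rescale values and bids so that $\sum_j v_j = 1$. Let $R_i = \bE[p_i]$ and $U_i = \bE[\val_i - p_i]$. We have $U_i \ge 0$, because a value maximizer obeys her ROI constraint and a utility maximizer could bid $0$. Let $R = \sum_i R_i = \sum_j \bE[q_j]$ and $U = \sum_i U_i$, so that the welfare is $W = R + U \le 1$. The optimal value that is sold at a discount of at most $s$ is
\[
    M(s) = \sum_j v_j \cdot \Pr[q_j \ge (1 - s) v_j].
\]

\begin{lemma}
\label{lem:discount}
    For every $s \in (0,1]$, we have $M(s) \ge 1 - R - U/s$.
\end{lemma}
\begin{proof}
    Let $X_i$ be the expected value that bidder $i$ would receive if she alone deviated and bid $(1 - s) v_{i,j}$ in every auction $j$. Her utility would be $s X_i \ge 0$, so the deviation satisfies the ROI constraint. Since it is not profitable, $X_i \le R_i + U_i$ if she is a value maximizer, and $s X_i \le U_i$ if she is a utility maximizer. Either way,
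    \begin{equation}
    \label{eq:key}
        X_i \le R_i + U_i / s.
    \end{equation}
    The deviation of $\rw(j)$ wins auction $j$ whenever $q_j < (1 - s) v_j$, because no competing bid exceeds $q_j$. Hence
    \[
        1 - M(s) = \sum_j v_j \cdot \Pr[q_j < (1 - s) v_j] \le \sum_i X_i \le R + U/s. \qedhere
    \]
\end{proof}

\subsection{From Prices to Welfare}

Since $0 \le U \le 1 - R$, we can write $U = t \cdot (1 - R)$ with $t \in [0,1]$.

\begin{lemma}
\label{lem:lower}
    For this $t$, we have $W \ge \rho(t)$.
\end{lemma}
\begin{proof}
    Lemma~\ref{lem:discount} and $M(s) \ge 0$ give $M(s) \ge (1 - R)(1 - t/s)^+$. Writing each expectation as the integral of its tail probabilities, we get
    \begin{equation}
    \label{eq:revenue}
        R \ge \sum_j \bE[\min\{q_j, v_j\}] = \int_0^1 M(s) \ds \ge (1 - R) \cdot c(t).
    \end{equation}
    This says that $1 - R \le 1/(1 + c(t))$, and so
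    \[
        W = 1 - (1 - t)(1 - R) \ge 1 - \frac{1 - t}{1 + c(t)} = \rho(t). \qedhere
    \]
\end{proof}

\subsection{A Matching Instance}
\label{sec:instance}

The following instance is due to \citet{DMMZZ}. A value maximizer gets one item for free, and spends the resulting slack in her ROI constraint on an item that she does not value.

\begin{lemma}
\label{lem:upper}
    For every $t \in (0,1)$, there is an instance with $n = m = 2$ whose PoA is at most $\rho(t)$.
\end{lemma}
\begin{proof}
    Let bidder $1$ be a utility maximizer with values $(1, 0)$, and let bidder $2$ be a value maximizer with values $(0, c(t))$. Note that $c(t) > 0$. All bids are $0$, except that $b_{2,1} = (1 - t/\xi)^+$, where $\xi$ is uniform on $(0,1]$.

    Bidder $2$ wins auction $2$ by tie-breaking, so she receives her largest possible value, $c(t)$. Her expected payment is $\bE[b_{2,1}] = c(t)$ by \eqref{eq:c}, so her ROI constraint holds.

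    Bidder $1$ gains nothing from auction $2$, or from bidding $1$ or more in auction $1$. A bid $b \in [0,1)$ wins auction $1$ exactly when $\xi \le t/(1 - b)$. Its utility is therefore at most $t$, with equality at $b = 0$.

    Thus the bids form an equilibrium. Its welfare is $t + c(t)$, while the optimum is $1 + c(t)$.
\end{proof}

Since $\rho$ is continuous on $[0,1]$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{thm:main}.

\medskip

We close the section with three remarks. First, the minimizer is needed only for the decimal value. The derivative $\rho'(t)$ has the sign of $2 - t + \ln t$, which is increasing on $(0,1)$ and vanishes at $t \approx 0.1586$, where $\rho(t) \approx 0.4569$.

Second, when all bidders are value maximizers, we can keep the bound $X_i \le R_i + U_i$ in Lemma~\ref{lem:discount}, which gives $M(s) \ge 1 - W$. Integrating as in \eqref{eq:revenue} yields $W \ge R \ge 1 - W$. This is the lower bound of $1/2$ for that setting.

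Third, the lower bound uses neither the tie-breaking rule nor the independence of the bids. Inequality~\eqref{eq:key} requires only that $U_i \ge 0$, and that the deviation does not strictly increase \emph{both} the value and the utility of $i$. So the proof applies unchanged to coarse correlated equilibria, and to ROI-constrained bidders who maximize $\bE[\val_i - \sigma_i p_i]$ for any $\sigma_i \in [0,1]$. These two extensions were first obtained by \citet{CKKLST}.

\section{Efficiency with ML Advice}
\label{sec:ml}

We now show that the same computation gives the guarantee of \citet{DMMZZ} for a seller who sets reserves from estimates of the values.

\paragraph{Setup.}
Fix an accuracy $\gamma \in [0,1)$. Auction $j$ has a reserve $r_j$ with $\gamma v_j \le r_j < v_j$, and only bids of at least $r_j$ can win.\footnote{The statement in the 2022 arXiv version of \citet{DMMZZ} also allows $r_j = v_j$. This endpoint has to be excluded: a single utility maximizer facing a reserve equal to her value may bid $0$ in equilibrium, and then the welfare is $0$.}

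\begin{theorem}
\label{thm:ml}
    With such reserves, the ratio of the welfare of any equilibrium to the optimal welfare is at least
    \[
        \min_{t \in [0,1]} \frac{1 + t \ln t - \gamma t (1 + \ln t)}{2 - t - \gamma + (1 - \gamma) t \ln t}.
    \]
\end{theorem}
\begin{proof}
    We first check that every item is sold almost surely; \citet{CKKLST} call such equilibria well-supported. Suppose that item $j$ is unsold with positive probability, and let $i = \rw(j)$ replace $b_{i,j}$ by $\max\{b_{i,j}, r_j\}$. She keeps everything she won before at the same price, and with positive probability she also wins $j$ at the price $r_j < v_j$. Her value and her utility both increase strictly, which is a contradiction. So $q_j \ge r_j \ge \gamma v_j$ almost surely.

    Keep the normalization and notation of Section~\ref{sec:main}, and let $\delta = 1 - \gamma$ and $W_i = R_i + U_i$. For $s \ge \delta$, we have $M(s) = 1$. Every winner pays at least a $\gamma$ fraction of her value, so $W_i \ge U_i/\delta$. For $s \in (0, \delta]$, each of the two alternatives $X_i \le W_i$ and $X_i \le U_i/s$ therefore implies
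    \[
        X_i \le W_i - U_i/\delta + U_i/s.
    \]
    Let $K = 1 - W + U/\delta$, and write $U/\delta = tK$ with $t \in [0,1]$, so that $1 - W = (1 - t)K$. A bid above $q_j$ also clears the reserve, so summing as in Lemma~\ref{lem:discount} gives $M(s) \ge K (1 - \delta t/s)^+$ for $s \in (0, \delta]$. As in \eqref{eq:revenue},
    \[
        R \ge \int_0^1 M(s) \ds \ge \gamma + \delta K c(t).
    \]
    Hence $1 = (1 - W) + U + R \ge \gamma + K \cdot (1 - t + \delta t + \delta c(t))$, and
    \[
        W = 1 - (1 - t) K \ge 1 - \frac{\delta (1 - t)}{1 - t + \delta t + \delta c(t)} = \frac{1 + t \ln t - \gamma t (1 + \ln t)}{2 - t - \gamma + (1 - \gamma) t \ln t}. \qedhere
    \]
\end{proof}

\end{document}
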